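\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}/3\mathbb{Z}}

\begin{document}
\title{Avoiding squares without a computer over lists of size three that locally take two values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rosenfeld proved that, for any sequence of lists of size $3$ taken from an alphabet of size $4$, at least $1.25^n$ square-free words of length $n$ have their $i$-th letter in the $i$-th list for all $i$. His proof and its recent extension to arbitrary alphabets both depend on large computations.

We prove the same bound by hand under an additional hypothesis: no $50$ consecutive lists include three different ones. This covers identical lists, which are believed to be the worst case, and all sequences made of two lists. The certificate is a table of $19$ lines. We also obtain a smaller exponential bound when consecutive lists always differ. The result is partial: we do not recover Rosenfeld's theorem for all sequences of lists.
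\end{abstract}

\section{Introduction}
A word is \emph{square-free} if it has no factor $uu$ with $u$ non-empty. Thus $banana$ is not square-free, whereas $bandana$ is. Thue \cite{Thue} discovered that three letters are enough to write an infinite square-free word.

In the list version of the problem, each position comes with its own set of allowed letters. Grytczuk, Przyby\l o and Zhu \cite{GPZ} showed that lists of size $4$ always suffice. The case of lists of size $3$ remained open much longer, and Rosenfeld first settled it over four letters.

\begin{theorem}[\cite{R22}]\label{ros}
Let $(\ell_i)_{i\ge1}$ be subsets of size $3$ of $\{0,1,2,3\}$. For all $n\ge1$, there are at least $1.25^n$ square-free words $w_1\ldots w_n$ such that $w_i\in\ell_i$ for all $i$.
\end{theorem}

His proof computes weights on an automaton with $854\,683\,883$ states, which handles the squares of period at most $21$. He has since removed the restriction on the alphabet \cite{R26}, using coarser states and another computation with periods up to $21$. Even for identical lists, that is, for ternary words, the proofs that we know of a growth rate of at least $1.25$ use a computer. Kolpakov \cite{Kolpakov} and Shur \cite{Shur09} obtained bounds above $1.30$ in this way, while the substitution method of \cite{SDL} gives about $1.138$.

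Our aim was a proof of Theorem~\ref{ros} that can be checked by hand, and we reach it only in part. Call a sequence of lists \emph{tame} if any $50$ consecutive lists take at most two values. We prove the bound $1.25^n$ for all $n$ and all tame sequences, over any alphabet (Theorem~\ref{main}). At the other extreme, when consecutive lists differ, we prove the bound $1.25^{\lfloor n/2\rfloor}$ over four letters (Proposition~\ref{singles}). No result from the works above is used in the proofs.

Several ingredients are borrowed. We describe a ternary word by the lengths of its increasing and decreasing runs modulo $3$. This is a form of Pansiot's encoding \cite{Pansiot}, and Lemma~\ref{code} adapts Shur's criterion for circular words \cite{Shur10}, which he states with walks in $K_{3,3}$. Weighted counting comes from \cite{Kolpakov,Shur09,R22}. Paying for a square at the moment its first half is complete is the argument of \cite{R20}; see also \cite{RS}. Our contribution is to count sequences of runs instead of sequences of letters. A repetition must then span an even number of runs and satisfy a congruence modulo $3$. Long repetitions become so rare that eleven short forbidden factors handle all the others.

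Section~\ref{secdef} fixes the notation and Section~\ref{seccode} gives the criterion for square-freeness. Section~\ref{secmain} proves the main result from a lemma on weights, which is checked in Section~\ref{sectable}. Section~\ref{secconcl} describes the cases that remain.

\section{Definitions and notations}\label{secdef}
The \emph{period} of a square $uu$ is $|u|$. A \emph{list assignment} is a sequence $\ell=(\ell_i)_{i\ge1}$ of sets of size $3$. A word $w$ \emph{respects} $\ell$ if $w_i\in\ell_i$ at each of its positions. We write $S_n$ for the set of square-free words of length $n$ that respect $\ell$, and we set $t=4/5$.

For a word $r=r_1\ldots r_m$ over $\{2,3,4\}$, let $\|r\|=r_1+\dots+r_m$. We call $r$ a \emph{code} if $r_1=2$. A code defines a word $x(r)=x_1\ldots x_{\|r\|}$ over $\Z$: start from $x_0=0$, take $r_1$ steps $+1$, then $r_2$ steps $-1$, then $r_3$ steps $+1$, and so on. For example, $x(233)=12\,102\,012$. Different codes give different words.

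A code is \emph{admissible} if it has no factor in
$$\F=\{22,\ 333,\ 334,\ 433,\ 444,\ 23242,\ 24232,\ 23432,\ 43234,\ 24342,\ 34243\}\,.$$
A word $r_1\ldots r_k$ of even length is \emph{balanced} if $r_1-r_2+\dots-r_k\equiv0\pmod 3$. A \emph{long repeat} is a word $UabU$, where $a$ and $b$ are letters, $|U|\ge4$ is even, and $Uab$ is balanced.

\section{Square-free words over 3 letters}\label{seccode}

\begin{lemma}\label{code}
If an admissible code $r$ contains no long repeat, then $x(r)$ is square-free.
\end{lemma}
\begin{proof}
Let $\delta_i=x_i-x_{i-1}=\pm1$. The \emph{runs} of $\delta$, that is, its maximal blocks of equal signs, have lengths $r_1,r_2,\ldots$

Suppose that $x_s\ldots x_{s+2p-1}$ is a square. Call $\{s+1,\ldots,s+2p-1\}$ the \emph{window}. On the window, $\delta$ agrees with a two-sided sequence $\eta$ of period $p$, whose sum over a period is $0$ modulo $3$. If $\eta$ were constant, then $3$ would divide $p$ and $\delta$ would have a run of length at least $5$. So $\eta$ has an even number $k\ge2$ of runs per period. Number these runs $B_i$ so that $B_0$ contains $s$, and let $\rho_i=|B_i|$. The sequence $\rho$ has period $k$, and any $k$ consecutive terms form a balanced word.

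The runs $B_1,\ldots,B_{2k-1}$ lie in the window, so $B_2,\ldots,B_{2k-2}$ are also runs of $\delta$. In particular $\rho_0=\rho_k\ge2$. Hence $s$ is not both the first and the last position of $B_0$, and one of $B_0$, $B_{2k}$ meets the window. The two cases are symmetric, since $\F$ and the set of long repeats are closed under reversal. Assume that $B_0$ meets the window. Then $B_1$ is a run of $\delta$ too, and
$$\text{$r$ contains $\rho_1\ldots\rho_{2k-2}$, followed by a letter $c\ge\rho_{2k-1}$.}$$

If $k\ge6$, then $\rho_1\ldots\rho_{2k-2}$ is a long repeat.

If $k=2$, balance gives $\rho_1=\rho_2=\rho_3$, so $\rho_1\rho_2c$ contains $22$, $333$, $334$ or $444$.

If $k=4$, then $\rho_1+\rho_3\equiv\rho_2+\rho_4\pmod 3$. Each residue is the sum of exactly two unordered pairs of letters:
$$2+2\equiv3+4,\qquad 3+3\equiv2+4,\qquad 4+4\equiv2+3\,.$$
If the pairs $\{\rho_1,\rho_3\}$ and $\{\rho_2,\rho_4\}$ coincide, then $\rho_1\ldots\rho_4$ is a cyclic shift of a word $aabb$, possibly with $a=b$. In this case $\rho_1\ldots\rho_6$ contains $22$, $333$, $334$ or $444$. Otherwise, $\rho_1\ldots\rho_6$ is a factor of $(2324)^\omega$, $(3234)^\omega$ or $(4243)^\omega$. In each of these three words, a five-letter element of $\F$ starts at every second position, so $\rho_1\ldots\rho_6$ contains one.

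Every case contradicts the hypothesis.
\end{proof}

\section{Proof of the main result}\label{secmain}
We need weights on admissible codes. They are given explicitly in Section~\ref{sectable}.

\begin{lemma}\label{weights}
There are numbers $C(r)\in[51,137]$, indexed by the admissible codes and depending only on the last four letters of $r$ (on all of $r$ if it is shorter), such that for every admissible code $r$,
\begin{equation}\label{growth}
\sum_{\substack{e\in\{2,3,4\}\\ re\text{ admissible}}} t^e\,C(re)\ \ge\ 1.09\,C(r)\,.
\end{equation}
\end{lemma}

The next lemma is the only place where tameness is used. It is a local form of the consistent relabelling of lists considered by Mhaskar and Soltys \cite{MS}.

\begin{lemma}\label{relabel}
If $\ell$ is tame, there are bijections $\varphi_i:\Z\to\ell_i$ such that $\varphi_i(y)=\varphi_j(z)$ and $|i-j|<50$ imply $y=z$.
\end{lemma}
\begin{proof}
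For any two lists $A$ and $B$, choose a bijection $\tau_{A,B}:A\to B$ that fixes $A\cap B$ pointwise, with $\tau_{B,A}=\tau_{A,B}^{-1}$. Take any $\varphi_1$ and put $\varphi_{i+1}=\tau_{\ell_i,\ell_{i+1}}\circ\varphi_i$. If $|i-j|<50$, at most two lists occur from position $i$ to position $j$, so $\varphi_j=\tau_{\ell_i,\ell_j}\circ\varphi_i$. Thus a letter of $\ell_i\cap\ell_j$ has the same preimage under $\varphi_i$ and $\varphi_j$.
\end{proof}

\begin{theorem}\label{technical}
If $\ell$ is tame, then the series $\sum_n|S_n|t^n$ diverges.
\end{theorem}
\begin{proof}
For a code $r$ with $x(r)=x_1\ldots x_N$, let $w(r)=\varphi_1(x_1)\ldots\varphi_N(x_N)$. This word respects $\ell$ and determines $r$. A code $r$ is \emph{valid} if
\begin{itemize}
\item it is admissible,
\item it contains no long repeat,
\item and $w(r)$ contains no square of period at least $50$.
\end{itemize}
By Lemma~\ref{relabel}, a square of period less than $50$ in $w(r)$ gives a square in $x(r)$. So, by Lemma~\ref{code}, $w(r)$ is square-free whenever $r$ is valid. Non-empty prefixes of valid codes are valid, and so is the code $2$.

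A code is \emph{wrong} if it is admissible and not valid, but becomes valid when its last letter is deleted. Give an admissible code $r$ the weight $\omega(r)=t^{\|r\|}C(r)$. Let $V_m$ and $W_m$ be the total weights of the valid and of the wrong codes with $m$ letters. By \eqref{growth},
\begin{equation}\label{step}
V_{m+1}+W_{m+1}\ge1.09\,V_m\,.
\end{equation}

We will charge each wrong code $R$ to a non-empty proper prefix $r$, which is necessarily valid, in such a way that the codes charged to $r$ weigh at most $0.09\,\omega(r)$ in total.

\paragraph{Case 1: $R$ contains a long repeat.}
This repeat is a suffix, say $R=vUabU$, and we charge $R$ to $r=vU$. Both codes end with $U$ and $|U|\ge4$, so $C(R)=C(r)$ and
$$\omega(R)=t^{\|U\|+a+b}\,\omega(r)\,.$$
Fix $r$ and $|U|=2j$, where $j\ge2$. This determines $U$. Balance then determines $b-a$ modulo $3$, so all the possible pairs $ab$ belong to a single one of the sets
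$$\{33,44\},\qquad\{23,34,42\},\qquad\{32,43,24\}\,,$$
the pair $22$ being forbidden. We claim that, summing over the possible pairs,
\begin{equation}\label{pairs}
\sum_{ab}t^{\|U\|+a+b}\le t^{5j}(t^5+t^7)\,.
\end{equation}
As $U$ avoids $22$, it has at most $j$ letters $2$, and at most $j-1$ if it neither starts nor ends with $2$. There are three possibilities.
\begin{itemize}
\item $U$ starts or ends with $2$. Then $\|U\|\ge5j$. Since $UabU$ avoids $22$, one of $23,42$ and one of $32,24$ are excluded. Hence $\sum t^{a+b}\le t^5+t^7$.
\item $U$ neither starts nor ends with $2$, and contains a $4$. Then $\|U\|\ge5j+2$, and $t^2(t^5+t^6+t^7)<0.52<t^5+t^7$.
\item $U$ starts and ends with $3$, and contains no $4$. Then $\|U\|\ge5j+1$. The pairs $34$ and $43$ would create $334$ and $433$, so they are excluded, and $t(t^5+t^6)<t^5+t^7$.
\end{itemize}
This proves \eqref{pairs}. The weight charged to $r$ in this case is therefore at most
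$$(t^5+t^7)\,\frac{t^{10}}{1-t^5}\,\omega(r)<0.5374\times0.1598\,\omega(r)<0.086\,\omega(r)\,.$$

\paragraph{Case 2: $R$ contains no long repeat.}
Then $w(R)$ contains a square of period $p\ge50$. Let $q$ be the position where its first half ends. Since $R$ is wrong, position $q+p$ lies in the last run of $R$. We charge $R$ to its shortest prefix $r$ with $\|r\|\ge q$. Thus $\|r\|=q+i$ with $0\le i\le3$, and $r$ is a proper prefix.

The triple $(r,i,p)$ determines the first $q+p$ letters of $w(R)$, hence those of $x(R)$, hence all the letters of $R$ but the last. So it corresponds to at most three codes $R$, each with $\|R\|\ge\|r\|+p-i$. The weight charged to $r$ in this case is at most
$$3\cdot\frac{137}{51}\sum_{i=0}^3t^{-i}\sum_{p\ge50}t^p\,\omega(r)<233\,t^{50}\,\omega(r)<0.004\,\omega(r)\,,$$
because $t^{50}<1.5\times10^{-5}$.

\medskip
The two cases together give $W_2+\dots+W_{m+1}\le0.09\,(V_1+\dots+V_m)$ for all $m\ge1$. Summing \eqref{step} from $1$ to $m$, we get $V_{m+1}\ge V_1>0$. Since $r\mapsto w(r)$ is injective,
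$$137\sum_n|S_n|t^n\ge\sum_mV_m=\infty\,.\qedhere$$
\end{proof}

\begin{theorem}\label{main}
If $\ell$ is a tame list assignment, then $|S_n|\ge1.25^n$ for all $n\ge1$. In particular, some infinite square-free word respects $\ell$.
\end{theorem}
\begin{proof}
Fix $n$, and let $\ell'$ be the assignment that repeats $\ell_1,\ldots,\ell_n,\ell_n,\ldots,\ell_1$ forever. Any $50$ consecutive lists of $\ell'$ are taken from at most $50$ consecutive lists of $\ell$, so $\ell'$ is tame. Cut a square-free word that respects $\ell'$ into blocks of length $n$. Each complete block, or its reversal, belongs to $S_n$. So at most $3^j|S_n|^k$ such words have length $kn+j$, for $0\le j<n$. If $|S_n|t^n<1$, the series of Theorem~\ref{technical} converges for $\ell'$, a contradiction. The last assertion follows from K\H{o}nig's lemma.
\end{proof}

Lists that change very often can be treated with the familiar device of inserting a fourth letter into a ternary square-free word (see for instance \cite{KP}), at a cost in the exponent.

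\begin{proposition}\label{singles}
Suppose that all the lists are subsets of $\{0,1,2,3\}$, and that $\ell_i=\ell_{i+1}$ only happens when $\ell_i=\{0,1,2\}$. Then $|S_n|\ge1.25^{\lfloor n/2\rfloor}$ for all $n\ge2$.
\end{proposition}
\begin{proof}
Let $y$ be a square-free word of length $n$ over $\{0,1,2\}$. For $i=1,\ldots,n$, write the first unused letter of $y$ if it belongs to $\ell_i$, and write $3$ otherwise. When we write $3$, the pending letter is the only one missing from $\ell_i$. Then $3\in\ell_i$ and $\ell_{i+1}\ne\ell_i$, so the pending letter is written at the next step. The resulting word respects $\ell$ and avoids $33$. Any square in it would thus leave a square in $y$ after erasing the $3$s, so it belongs to $S_n$.

This word determines the prefix of $y$ of length $h=\lfloor n/2\rfloor$. Hence $|S_n|\ge|E|$, where $E$ is the set of all such prefixes. A ternary square-free word of length $kh+n$ begins with $k$ elements of $E$. Theorem~\ref{main}, applied to identical lists, gives $3^n|E|^k\ge1.25^{kh+n}$ for all $k$. So $|E|\ge1.25^h$.
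\end{proof}

\section{Proof of Lemma \ref{weights}}\label{sectable}
Let $\Lambda$ be the set of non-empty proper prefixes of the words of $\F$. The \emph{state} of an admissible code is its longest suffix in $\Lambda$, and has at most four letters. The words $3$ and $4$ are never states, because codes start with $2$ and every two-letter word ending in $3$ or $4$ is in $\Lambda$. This leaves $19$ states.

If $r$ has state $v$, then every suffix of $re$ that lies in $\Lambda\cup\F$ is a suffix of $ve$. So $v$ and $e$ determine whether $re$ is admissible and, if it is, its state. We set $C(r)=C_v$, as given in the table below. The three middle columns give the state of $re$, with a dash when $re$ is not admissible. The next column is the left-hand side of \eqref{growth}, rounded down, computed from $t^2=0.64$, $t^3=0.512$ and $t^4=0.4096$.

\begin{center}
\begin{tabular}{r|r|ccc|r|r}
$v$ & $C_v$ & $e=2$ & $e=3$ & $e=4$ & sum & $1.09\,C_v$\\
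\hline
2    & 100 & --  & 23   & 24   & 111.82 & 109.00\\
232  & 85  & --  & 23   & 2324 & 92.97  & 92.65\\
242  & 79  & --  & 2423 & 24   & 86.22  & 86.11\\
342  & 88  & --  & 23   & 3424 & 96.25  & 95.92\\
432  & 82  & --  & 4323 & 24   & 89.80  & 89.38\\
\hline
23   & 120 & 232 & 33   & 234  & 131.20 & 130.80\\
2423 & 70  & --  & 33   & 234  & 76.80  & 76.30\\
4323 & 77  & 232 & 33   & --   & 84.09  & 83.93\\
33   & 58  & 2   & --   & --   & 64.00  & 63.22\\
43   & 99  & 432 & --   & 34   & 108.59 & 107.91\\
243  & 80  & 432 & --   & 2434 & 87.29  & 87.20\\
2343 & 51  & --  & --   & 34   & 56.11  & 55.59\\
\hline
24   & 123 & 242 & 243  & 44   & 134.52 & 134.07\\
2324 & 77  & --  & 243  & 44   & 83.96  & 83.93\\
3424 & 85  & 242 & --   & 44   & 93.56  & 92.65\\
34   & 137 & 342 & 43   & 44   & 150.01 & 149.33\\
234  & 115 & 342 & 2343 & 44   & 125.44 & 125.35\\
2434 & 85  & --  & 43   & 44   & 93.69  & 92.65\\
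44   & 105 & 2   & 43   & --   & 114.68 & 114.45
\end{tabular}
\end{center}

For instance, the line of $23$ reads $0.64\times85+0.512\times58+0.4096\times115=131.2$. In every line the sum exceeds $1.09\,C_v$, which proves the lemma. \qed

\section{Conclusion}\label{secconcl}
For tame assignments, the conclusion of Theorem~\ref{ros} now has a complete proof without a computer. These assignments include identical lists, which Rosenfeld \cite{R22} suspects to minimize the number of square-free words. They also include any sequence of two lists, and any sequence in which every list is repeated at least $49$ times before it changes.

The general case is not proved here. A typical assignment that escapes both Theorem~\ref{main} and Proposition~\ref{singles} goes cyclically through the four lists, repeating each of them three times. The bijections of Lemma~\ref{relabel} then fail to exist, so $w(r)$ may contain short squares that $x(r)$ does not. The slack in \eqref{growth} is too small to pay for them. A full proof along these lines would have to exploit the additional words that become available when the list changes, and we make no use of those words. For such assignments, the only proofs that we know remain the computer-assisted ones of \cite{R22,R26}.

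\end{document}
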